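\documentclass{article}
\usepackage{stmaryrd}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the congruence theorem\\ for fine Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \footnotesize
\noindent Lim and Sujatha proved that the pseudo-nullity of a dual fine
Selmer group over a $p$-adic Lie extension, and the structure of its
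$\pi$-primary submodule, pass to every sufficiently congruent Galois
representation. We give a short proof of their theorem under the same
hypotheses. We present the fine Selmer group by means of functions on
primes modulo constants, and the theorem becomes a statement about
modules over a discrete valuation ring. No arithmetic duality theorem
and no Galois cohomology above degree one is used.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a number field $F$, totally imaginary if $p=2$. Let
$F^{\cyc}$ be its cyclotomic $\Zp$-extension. Let $F_\infty\supsetneq
F^{\cyc}$ be a Galois extension of $F$, ramified at finitely many
primes, whose group $G$ is a torsion-free pro-$p$ $p$-adic Lie group.
Put $H=\Gal(F_\infty/F^{\cyc})$. Coates and Sujatha \cite{CS}
conjectured that the dual fine Selmer group of an elliptic curve over
$F^{\cyc}$ is a finitely generated $\Zp$-module (Conjecture A), and that
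over $F_\infty$ it is a pseudo-null $\Zp\ps{G}$-module. For general
Galois representations pseudo-nullity can fail, as Hachimori and Sharifi
\cite{HS} showed. One may still ask when it is inherited through a
congruence, and Jha \cite{Jh} studied this within a Hida family.

The main theorem of Lim and Sujatha \cite[Theorem 3.5]{LS} gives an
answer for representations over a $p$-adic integer ring $\Op$ with
uniformizer $\pi$. Under Conjecture A and a condition on decomposition
groups, a congruence modulo an explicit power of $\pi$ transfers both
the pseudo-nullity of the dual fine Selmer group and the elementary
representation of its $\pi$-primary submodule over $\Op\ps{H}$. Their
proof uses Poitou--Tate duality to embed the dual fine Selmer group in
a second Iwasawa cohomology group. That group is controlled through the
cohomological dimension of global Galois groups and a descent spectral
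sequence (see \cite[Lemmas 2.1 and 2.2]{LimFine}). Conjecture A is
transferred by a vanishing criterion for $H^2$ from \cite{Su}, and the
conclusion comes from Lim's comparison of $\mu$-invariants
\cite{LimCMu}. A companion result \cite[Theorem 3.7]{LS} has a separate
proof, through the fine Selmer groups of the residual representations.

We know of no other proof of the theorem. The closest later work is
that of Kleine and M\"uller \cite{KM}, who compare fine Selmer groups
with their analogues modulo $\pi^n$ and bound the kernels and cokernels
which arise. Their Theorem 1.1 concerns ranks and $\mu$-invariants over
$\Op\ps{G}$. These vanish under Conjecture A, so it does not yield the
statement over $\Op\ps{H}$.

Our proof rests on one construction. For a Galois module $Z$, let $C(Z)$
be the module of locally constant $Z$-valued functions on the primes at
which local conditions are imposed. The fine Selmer group is a quotient
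of the Galois invariants of $C(Z)/Z$, with an explicit kernel.
Invariants commute with taking $\pi^n$-torsion and can be taken in
stages. So neither the change of coefficients nor the change of field
produces an error term. After localizing $\Op\ps{H}$ at $\pi$, the
kernel disappears and the two dual fine Selmer groups become isomorphic
(Theorem \ref{main}). The same exact sequence gives the companion
result, without its hypothesis that the $\mu$-invariant vanishes
(Theorem \ref{companion}).

The tools are classical. The invariants of $C(Z)/Z$ form the first
relative cohomology group of Bieri and Eckmann \cite{BE} (see \cite{Wi}
for profinite groups), and the same device describes modular symbols
\cite{AS}. Localization of noncommutative Iwasawa algebras is treated
far more generally in \cite{AB,CSS}. The plan of enlarging the fine
Selmer group to a better behaved module is taken from
\cite{CS,LimFine,LS}, and the observation that one extra power of $\pi$
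suffices is taken from \cite{LimCMu}. Our contribution is to construct
the enlargement in degree zero, where its properties follow from the
definition.

Section \ref{algebra} describes the localization. Section \ref{fine}
contains the construction and the proofs of both theorems. Section
\ref{remarks} compares the argument with that of \cite{LS}.

\section{Algebraic Preliminaries} \label{algebra}

Let $\Op$ be the valuation ring of a finite extension $K/\Qp$, with
uniformizer $\pi$ and residue field $k$. Keep $G$ and $H$ as above, so
that $G/H\cong\Zp$ and $H\neq1$, and put $\La=\Op\ps{H}$. Modules are
left modules. A finitely generated module $M$ over $R=\Op\ps{G}$ or
$R=\La$ is \textit{pseudo-null} if $\Ext^i_R(M,R)=0$ for $i=0,1$. We
quote four standard facts, all of which also underlie \cite{LS}.

\begin{enumerate}
\item[(F1)] The rings $\La$ and $\La/\pi=k\ps{H}$ are left and right
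Noetherian domains (\cite{Neu}, \cite[Theorem C]{AB}; cf.\
\cite[Section 2]{LS} for these coefficients).

\item[(F2)] (Nakayama's lemma \cite[(5.2.18)]{NSW}.) A compact
$\Op$-module $M$ is finitely generated if $M/\pi$ is finite. A compact
$\La$-module $M$ is finitely generated if $M_H/\pi$ is finite.

\item[(F3)] An $\Op\ps{G}$-module which is finitely generated over
$\La$ is pseudo-null over $\Op\ps{G}$ if and only if its $\La$-rank is
zero (Venjakob \cite{V03}; see also \cite[Lemma 3.1]{HS}). These
references take $\Op=\Zp$, which gives the same $\Ext$ groups because
$\Op\cong\Hom_{\Zp}(\Op,\Zp)$.

\item[(F4)] Let $M$ be a finitely generated $\La$-module and $M(\pi)$
its $\pi$-power torsion submodule. There is a map
$M(\pi)\to\bigoplus_{i=1}^s\La/\pi^{\alpha_i}$, with all
$\alpha_i\geq1$, whose kernel and cokernel are pseudo-null over $\La$
(\cite[Proposition 1.11]{Ho}, \cite[Theorem 3.40]{V02}).
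\end{enumerate}

The last fact serves to define the terms in the theorem. The sum
$\bigoplus_i\La/\pi^{\alpha_i}$ is the \textit{elementary
representation} of $M(\pi)$, and one puts $\mu_\La(M)=\sum_i\alpha_i$
and $\theta_\La(M)=\max_i\alpha_i$, both being $0$ if $s=0$. As in the
commutative case, these invariants can be read off after localizing at
$\pi$.

\begin{lem} \label{dvr}
The set $\Sigma=\La\setminus\pi\La$ is a left and right Ore set. Put
$D=\Sigma^{-1}\La$, and write $\wt M=D\otimes_\La M$ for the resulting
exact functor. If $M$ is finitely generated of rank $r$ and the
$\alpha_i$ are as in \textup{(F4)}, then
\[ \wt M\cong D^r\oplus\bigoplus_{i=1}^s D/\pi^{\alpha_i}. \]
The $D$-module $\wt M$ determines $r$ and, up to order, the $\alpha_i$.
\end{lem}

\begin{proof}
By (F1), $\Sigma$ is multiplicatively closed. Since
$\bigcap_n\pi^n\La=0$, every nonzero element of $\La$ lies in some
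$\pi^n\Sigma$. Let $a\in\La$ and $\sigma\in\Sigma$. A Noetherian domain
is an Ore domain, so $ta=b\sigma$ for some $t,b\in\La$ with $t\neq0$.
Cancel a power of $\pi$ so that $\pi$ does not divide both $t$ and $b$.
If $\pi$ divided $t$, it would divide $b\sigma$ and hence $b$. So
$t\in\Sigma$. This is the left Ore condition, and the right one is
symmetric. In particular $D$ is flat over $\La$ on both sides.

Every nonzero element of $D$ is a unit times a power of the central
nonunit $\pi$. Hence any matrix over $D$ can be diagonalized by row and
column operations, pivoting on an entry with the least power of $\pi$.
Thus $\wt M\cong D^{r'}\oplus\bigoplus_jD/\pi^{\beta_j}$ with
$\beta_j\geq1$. The dimensions of the spaces $\pi^n\wt M/\pi^{n+1}\wt M$
over the skew field $D/\pi$ determine $r'$ and the $\beta_j$. As
$D[1/\pi]$ is the skew field of fractions of $\La$, we have $r'=r$.

If $N$ is pseudo-null over $\La$, then
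$\Ext^i_D(\wt N,D)=\Ext^i_\La(N,\La)\otimes_\La D=0$ for $i=0,1$. So
$\wt N$ has no summand $D$ or $D/\pi^\beta$ with $\beta\geq1$, and
$\wt N=0$. Localizing the map in (F4) therefore identifies
$\bigoplus_jD/\pi^{\beta_j}$, the $\pi$-power torsion of $\wt M$, with
$\bigoplus_iD/\pi^{\alpha_i}$.
\end{proof}

\begin{lem} \label{small}
Let $H'\neq1$ be a closed subgroup of $H$, and let $N$ be an
$\Op\ps{H'}$-module which is finitely generated over $\Op$. Then
$D\otimes_{\Op\ps{H'}}N=0$.
\end{lem}

\begin{proof}
Take $h\neq1$ in $H'$. By the Cayley--Hamilton theorem, $f(h)N=0$ for a
monic polynomial $f$ over $\Op$. As $h$ has infinite order, the elements
$1,h,\dots,h^{\deg f}$ are distinct in some finite quotient of $H$.
Hence $f(h)\notin\pi\La$, and $f(h)$ is a unit of $D$.
\end{proof}

\section{Fine Selmer groups} \label{fine}

Let $S$ be a finite set of primes of $F$ including the infinite primes,
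those above $p$ and those ramified in $F_\infty$. Let $F_S$ be the
maximal extension of $F$ unramified outside $S$, and put
$G_S(L)=\Gal(F_S/L)$ for $F\subseteq L\subseteq F_S$. In the language of
\cite{LS}, our assumptions say exactly that $F_\infty/F$ is a strongly
$S$-admissible pro-$p$ $p$-adic Lie extension of dimension $>1$.

Let $Z$ be a discrete torsion $\Op$-module with a continuous
$\Op$-linear action of $G_S(F)$. Maps between such modules are
understood to be $\Op$-linear. We write $Z(L)$ and $Z(L_w)$ for the
global and local Galois invariants. The \textit{fine Selmer group} over
a finite extension $L$ of $F$ in $F_S$ is
\[ R_S(Z/L)=\ker\Big(H^1(G_S(L),Z)\lra\bigoplus_{w\mid S}H^1(L_w,Z)\Big), \]
and over an infinite one it is the direct limit of these groups. Its
Pontryagin dual is $Y_S(Z/L)=R_S(Z/L)^\vee$. Infinite primes impose no
condition, since $p$ is odd or $F$ is totally imaginary.

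Let $P$ be the set of primes of $F_S$ above the finite primes in $S$. It
is a finite disjoint union of quotients of $G_S(F)$ by decomposition
groups, and so it is a nonempty profinite space. Let $C(Z)$ be the
discrete module of locally constant functions $f\colon P\to Z$, with the
action $(gf)(x)=g\big(f(g^{-1}x)\big)$. The constant functions give an
exact sequence
\begin{equation} \label{basic}
0\lra Z\lra C(Z)\lra C(Z)/Z\lra0 .
\end{equation}
Define
\[ X(Z/L)=\Big(\big(C(Z)/Z\big)^{G_S(L)}\Big)^\vee,\qquad
   U(Z/L)=\Big(C(Z)^{G_S(L)}\Big)^\vee . \]
When $L=F_\infty$, we abbreviate $X(Z/L)$, $U(Z/L)$ and $Y_S(Z/L)$ to
$X_Z$, $U_Z$ and $Y_Z$. These are compact $\Op\ps{G}$-modules.

\begin{lem} \label{key}
Let $F\subseteq L\subseteq F_S$ and $n\geq1$.
\begin{enumerate}
\item[$(i)$] There is an exact sequence, $\Gal(L/F)$-equivariant if
$L/F$ is Galois,
\[ 0\lra Y_S(Z/L)\lra X(Z/L)\lra U(Z/L)\lra Z(L)^\vee\lra0 . \]
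\item[$(ii)$] We have $X(Z/L)/\pi^n=X(Z[\pi^n]/L)$ and
$U(Z/L)/\pi^n=U(Z[\pi^n]/L)$, compatibly with the maps from $X$ to $U$.
\item[$(iii)$] We have $(X_Z)_H=X(Z/F^{\cyc})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose first that $L/F$ is finite. The orbits of $G_S(L)$ on $P$
correspond to the finite primes $w\mid S$ of $L$, and the stabilizers
are decomposition groups $\Delta_w$. Shapiro's lemma
\cite[(1.6.4)]{NSW} identifies the map
\[ H^1(G_S(L),Z)\lra H^1(G_S(L),C(Z)) \]
with restriction to $\bigoplus_wH^1(\Delta_w,Z)$. Inflation embeds
$H^1(\Delta_w,Z)$ in $H^1(L_w,Z)$, so the kernel of this map is
$R_S(Z/L)$. Taking direct limits, we get the same description of
$R_S(Z/L)$ for every $L$. The cohomology sequence of \eqref{basic} now
reads
\[ 0\lra Z(L)\lra C(Z)^{G_S(L)}\lra\big(C(Z)/Z\big)^{G_S(L)}
   \lra R_S(Z/L)\lra0, \]
and (i) is its dual.

(ii) Evaluation at one point of $P$ splits \eqref{basic} as a sequence
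of $\Op$-modules, and $C(Z)[\pi^n]=C(Z[\pi^n])$. So the $\pi^n$-torsion
of \eqref{basic} is the sequence \eqref{basic} for $Z[\pi^n]$. Take
invariants and dualize.

(iii) The $H$-invariants of the $G_S(F_\infty)$-invariants are the
$G_S(F^{\cyc})$-invariants. Dualize.
\end{proof}

From now on $A=V/T$ and $B=V'/T'$, where $V$ and $V'$ are continuous
finite dimensional representations of $G_S(F)$ over $K$ with stable
$\Op$-lattices $T$ and $T'$. The letter $Z$ stands for either $A$ or
$B$. We say that \textit{Conjecture A holds for $Z$} if
$Y_S(Z/F^{\cyc})$ is finitely generated over $\Op$.

Each finite prime of $F$ has finitely many primes of $F^{\cyc}$ above
it. Hence $G_S(F^{\cyc})$ has finitely many orbits on $P$, each of them
closed and therefore open. Choose representatives $x_1,\dots,x_m$. Let
$w_j$ be the prime of $F_\infty$ below $x_j$, and let $H_j$ be its
decomposition group in $H$. As $G/H\cong\Zp$, we have $H_j\neq1$
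whenever the decomposition group of $w_j$ in $G$ has dimension at
least~$2$.

\begin{lem} \label{fg}
Suppose that $A[\pi]\cong B[\pi]$ and that Conjecture A holds for $A$.
Then it holds for $B$, and $Y_A$ and $Y_B$ are finitely generated over
$\La$.
\end{lem}

\begin{proof}
A $G_S(F^{\cyc})$-invariant function on $P$ is determined by its values
at $x_1,\dots,x_m$. So $U(A/F^{\cyc})$ is finitely generated over $\Op$,
and by Lemma \ref{key}(i) so is $X(A/F^{\cyc})$. By Lemma \ref{key}(iii)
and (ii), the module
\[ (X_Z)_H/\pi=X(Z/F^{\cyc})/\pi\cong X(A/F^{\cyc})/\pi \]
is then finite for $Z=A,B$. By (F2), $X(Z/F^{\cyc})$ is finitely
generated over $\Op$ and $X_Z$ is finitely generated over $\La$. The
same holds for their submodules $Y_S(Z/F^{\cyc})$ and $Y_Z$.
\end{proof}

\begin{lem} \label{local}
We have
$\wt U_Z\cong\bigoplus_{j\,:\,H_j=1}D\otimes_\Op Z(F_{\infty,w_j})^\vee$.
\end{lem}

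\begin{proof}
The map $f\mapsto\big(h\mapsto(hf)(x_j)\big)$ identifies the
$G_S(F_\infty)$-invariant functions on the orbit $G_S(F^{\cyc})x_j$ with
the $H$-module coinduced from the $H_j$-module $Z(F_{\infty,w_j})$.
Each $Z(F_{\infty,w_j})^\vee$ is finitely generated over $\Op$, so
dualizing gives
\[ U_Z\cong\bigoplus_{j=1}^m\La\otimes_{\Op\ps{H_j}}Z(F_{\infty,w_j})^\vee . \]
By Lemma \ref{small}, the terms with $H_j\neq1$ vanish on tensoring
with $D$.
\end{proof}

We can now prove the theorem of Lim and Sujatha. The integer $\theta$ in
it is defined once (b) holds, by Lemma \ref{fg} with $B=A$.

\begin{thm}[{\cite[Theorem 3.5]{LS}}] \label{main}
Assume the following.
\begin{enumerate}
\item[$(a)$] The $G_S(F)$-modules $A[\pi^{\theta+1}]$ and
$B[\pi^{\theta+1}]$ are isomorphic, where
$\theta=\theta_\La\big(Y_S(A/F_\infty)\big)$.
\item[$(b)$] Conjecture A holds for $A$.
\item[$(c)$] $Y_S(A/F_\infty)$ is pseudo-null over $\Op\ps{G}$.
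\item[$(d)$] Every finite prime in $S$ has decomposition groups of
dimension at least $2$ in $G$.
\end{enumerate}
Then Conjecture A holds for $B$, the module $Y_S(B/F_\infty)$ is
pseudo-null over $\Op\ps{G}$, and the elementary representations of
$Y_S(A/F_\infty)(\pi)$ and $Y_S(B/F_\infty)(\pi)$ over $\Op\ps{H}$
coincide.
\end{thm}

\begin{proof}
By Lemma \ref{fg}, Conjecture A holds for $B$, and $Y_A$ and $Y_B$ are
finitely generated over $\La$. By (c), (F3) and Lemma \ref{dvr}, we have
$\pi^\theta\wt Y_A=0$. By (d) and Lemma \ref{local}, $\wt U_Z=0$, so
Lemma \ref{key}(i) gives $\wt Y_Z=\wt X_Z$ for $Z=A,B$. Now (a) and
Lemma \ref{key}(ii) give
\[ \wt Y_B/\pi^{\theta+1}\cong\wt Y_A/\pi^{\theta+1}=\wt Y_A . \]
In particular $\pi^\theta$ kills $\wt Y_B/\pi^{\theta+1}$. So $\wt Y_B$
has no summand $D$ and no summand $D/\pi^\beta$ with $\beta>\theta$.
Hence $\wt Y_B=\wt Y_B/\pi^{\theta+1}\cong\wt Y_A$. By Lemma \ref{dvr},
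the two elementary representations coincide and $Y_B$ has $\La$-rank
zero. By (F3), $Y_B$ is pseudo-null over $\Op\ps{G}$.
\end{proof}

The companion result allows decomposition groups of dimension one.

\begin{thm} \label{companion}
Assume $(a)$, $(b)$ and $(c)$ of Theorem \ref{main}, and replace $(d)$
by the following.
\begin{enumerate}
\item[$(d')$] For every finite prime $w\mid S$ of $F_\infty$ whose
decomposition group in $G$ has dimension less than $2$, the
$\Op$-module $B(F_{\infty,w})$ is divisible.
\end{enumerate}
Then $Y_S(B/F_\infty)$ is pseudo-null over $\Op\ps{G}$, and
\[ \mu_\La\big(Y_S(B/F_\infty)\big)\leq\mu_\La\big(Y_S(A/F_\infty)\big). \]
\end{thm}

\begin{proof}
As before, $Y_A$ and $Y_B$ are finitely generated over $\La$ and
$\pi^\theta\wt Y_A=0$. Lemma \ref{small} with $H'=H$ shows that
$Z(F_\infty)^\vee$ localizes to zero. So Lemma \ref{key}(i) gives exact
sequences
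\[ 0\lra\wt Y_Z\lra\wt X_Z\lra\wt U_Z\lra0 . \]
It follows that $\wt Y_Z/\pi^{\theta+1}$ maps onto
$N_Z=\ker\big(\wt X_Z/\pi^{\theta+1}\to\wt U_Z/\pi^{\theta+1}\big)$.
By (a) and Lemma \ref{key}(ii), $N_A\cong N_B$. By $(d')$ and Lemma
\ref{local}, $\wt U_B$ is free. Thus the sequence for $B$ splits, and
$\wt Y_B/\pi^{\theta+1}\cong N_B$ is a quotient of $\wt Y_A$. It is
therefore killed by $\pi^\theta$, and as before
$\wt Y_B=\wt Y_B/\pi^{\theta+1}$. So $\wt Y_B$ has finite length, at
most that of $\wt Y_A$. Both assertions follow from Lemma \ref{dvr}
and (F3).
\end{proof}

\begin{remark}
The case $\theta=0$ of Theorem \ref{companion} is
\cite[Theorem 3.7]{LS}. Hypothesis (c) there states that
$\mu_\La(Y_A)=0$ and that $Y_A$ is pseudo-null, and words the second as
a consequence of the first. We read both as assumptions, since the proof
there uses both and a free $\La$-module also has $\mu_\La=0$. We also
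read the local hypotheses of \cite{LS} as referring to finite primes,
since an infinite prime has trivial decomposition group in $G$.
\end{remark}

\section{Some further remarks} \label{remarks}

Lemma \ref{key}(i) has the shape of the Poitou--Tate sequence used in
\cite{LS}. Indeed, global duality identifies $X(A/L)$ with the second
Iwasawa cohomology group of $\Hom(A,\mu_{p^\infty})$. The proof above
never needs this identification. On the side of $H^2$, the analogues of
Lemma \ref{key}(ii) and (iii) depend on the vanishing of all higher
cohomology, whereas here they hold for any profinite group acting on a
nonempty profinite set. Apart from the triviality of the conditions at
infinity, the only fact about number fields that we have used is that
finite primes are finitely decomposed in $F^{\cyc}$.

The other steps shorten as well. Lemma \ref{fg} supplies what is needed
from \cite[Proposition 3.2 and Lemma 3.3]{LS}, without the
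$H^2$-criterion for Conjecture A or a descent spectral sequence. Lemmas
\ref{dvr} and \ref{small} replace \cite[Propositions 2.1 and 2.2, Lemmas
2.4 and 2.5]{LS} and the results of \cite{LimCMu} behind them. The
reduction to uniform groups and the comparison of $\mu$-invariants
modulo each of $\pi,\dots,\pi^{\theta+1}$ give way to the single
isomorphism $\wt Y_A\cong\wt Y_B$.

\end{document}
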